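# An elementary proof of the rigidity of almost-umbilical hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roth and Scheuer proved that a closed hypersurface of $\mathbb R^{n+1}$ whose trace-free second fundamental form is small in $L^p$, $p>n$, is Hausdorff close and quasi-isometric to a round sphere. We give a short, self-contained proof by mollification and path lifting. It uses no eigenvalue estimate, Sobolev inequality, elliptic regularity or compactness theorem. It gives the optimal linear rate and needs no a priori bound on the second fundamental form.

## 1. Introduction

Throughout, $p>n\ge2$, and $X\colon M\to\mathbb R^{n+1}$ is a $C^2$ immersion of a closed, connected, oriented $n$-manifold, with unit normal $\nu$. The shape operator $A$ is defined by $d\nu=dX\circ A$, and
$$H=\tfrac1n\operatorname{tr}A,\qquad \mathring A=A-H\,\mathrm{Id}.$$
The distance $d$, the area $|M|$ and the norms $\|\cdot\|_p$ refer to the induced metric. We write $x_M=|M|^{-1}\int_MX$ for the centre of mass, $S_R(a)$ for the sphere with centre $a$ and radius $R$, $d_S$ for its intrinsic distance, and $d_{\mathcal H}$ for the Hausdorff distance.

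**Theorem A** (Roth–Scheuer [RS1, Theorem 1.1]). *Let $|M|=1$. There are $c,\epsilon_0>0$ depending on $n,p,\|A\|_p$, and $\alpha=\alpha(n,p)>0$, with the following property. Suppose $\|\mathring A\|_p<\epsilon_0\|H\|_p$, and put $\epsilon=c\|\mathring A\|_p/\|H\|_p$. Then there are $R>0$ and a diffeomorphism $F\colon M\to S_R(x_M)$ such that, for all $x,x'\in M$,*
$$d_{\mathcal H}\big(X(M),S_R(x_M)\big)\le R\epsilon^\alpha,\qquad |d_S(F(x),F(x'))-d(x,x')|\le R\epsilon^\alpha .$$

### Previous results

The proofs in [RS1] combine three substantial results:

- Perez's estimate $\min_\lambda\|A-\lambda\,\mathrm{Id}\|_p\le C(n,p,\|A\|_p)\|\mathring A\|_p$, which rests on elliptic $L^p$ theory in graph charts [P];
- Aubry's eigenvalue bound under integral Ricci curvature assumptions [A];
- a stability theorem for Reilly's eigenvalue inequality, proved with the Michael–Simon inequality and Moser iteration [GR, RS2].

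De Rosa and Gioffrè [DG, Theorem 1.3] later obtained the linear rate, even in the $W^{2,p}$ norm, again with constants depending on a bound for $\|A\|_p$. Theirs is the strongest result and the most direct proof that I know. It uses Perez's charts and estimate, an argument with sequences for qualitative $C^1$-closeness, Gioffrè's linearisation [G] with an $L^p$ estimate for $\Delta+n$ on the sphere, and a centring argument.

Estimates without a curvature bound were known for $n=2$, in terms of $\|\mathring A\|_2$ (De Lellis–Müller [DM1, DM2]), and for convex hypersurfaces [P, G].

### What is new

We prove the following scale-invariant statement, using none of the results above.

**Theorem B.** *There are $\delta_0,C>0$, depending only on $n$ and $p$, with the following property. If*
$$\delta:=|M|^{\frac1n-\frac1p}\,\|\mathring A\|_p\le\delta_0,$$
*then there are $R>0$ and a diffeomorphism $F\colon M\to S_R(x_M)$ such that*
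$$|F-X|\le C\delta R,\qquad (1-C\delta)|v|\le|dF(v)|\le(1+C\delta)|v|\quad\text{for all }v\in TM. \tag{1}$$
*Moreover, for all $x,x'\in M$,*
$$d_{\mathcal H}\big(X(M),S_R(x_M)\big)\le C\delta R,\qquad |d_S(F(x),F(x'))-d(x,x')|\le C\delta R. \tag{2}$$

**Theorem B implies Theorem A, with $\alpha=1$.** Let $K=\|A\|_p$, or any upper bound for it, so that $\|H\|_p\le K$. Take $\epsilon_0=\delta_0/K$ and $c=CK$. The hypothesis of Theorem A gives $\delta=\|\mathring A\|_p<\delta_0$, and $C\delta\le\epsilon$. Now apply (2). ∎

The main contribution is the proof, which is contained entirely in Sections 2 and 3. To my knowledge, the absence of a curvature bound in Theorem B is also new for non-convex hypersurfaces with $n\ge3$.

The linear rate is not new, and it cannot be improved. The ellipsoid with semi-axes $1,\dots,1,1+t$ has $\delta=O(t)$, and comparing widths shows that its Hausdorff distance from every sphere is at least $t/2$.

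### The idea

The textbook proof that umbilical hypersurfaces are spheres starts from $d\nu=H\,dX$. Symmetry of second derivatives forces $H$ to be a constant $\lambda$, and so $\nu-\lambda X$ is constant. We run this argument after mollifying, and find that $\nu-\lambda X$ is constant up to a *uniform* error $O(\delta)$. This controls position and tangent plane at once, so we never need to estimate $H-\lambda$.

We work at the smallest scale on which $\nu$ turns by a definite amount. This choice provides graph charts without a curvature bound. It also bounds $|\lambda|$ from below, which forces $M$ to close up within a bounded number of charts.

Several ingredients are borrowed. Graph charts for immersions go back to Langer [L]. Writing $A$ in a chart as the derivative of the horizontal part of $\nu$, and comparing constants on overlapping charts, are ideas used in [P] and [DG]. Radial projection is the usual choice of $F$, and normalising at the smallest scale is familiar from blow-up arguments. I claim no novelty for the two lemmas below. The first is a Korn-type inequality (compare [R]), proved by the classical dyadic mollification argument. The second is Hadamard's path-lifting argument.

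**Conventions.** $C$ denotes constants depending only on $n$ and $p$, and $O(\eta)$ is a quantity of norm at most $C\eta$. We write $\mathbb D_s\subset\mathbb R^n$ for the closed ball of radius $s$ about $0$, and $B(y,s)\subset M$ for an open intrinsic ball.

## 2. Two lemmas

**Lemma 1.** *Let $V\in C^1(\mathbb D_4,\mathbb R^n)$ satisfy $DV=h\,\mathrm{Id}+E$, where $h$ is a continuous function and $E$ is a matrix field. Put $\eta=\|E\|_{L^p(\mathbb D_4)}$. Then there are $\lambda\in\mathbb R$ and $b\in\mathbb R^n$ with*
$$V(z)=\lambda z+b+O(\eta)\qquad\text{for all }z\in\mathbb D_2.$$

*Proof.* Fix an even, smooth function $\varphi\ge0$ supported in $\mathbb D_1$, with integral $1$. For $0<t\le1$, let $f_t$ denote the convolution of $f$ with $t^{-n}\varphi(\cdot/t)$. On $\mathbb D_3$ we have $DV_t=h_t\,\mathrm{Id}+E_t$, and Hölder's inequality gives
$$|E_t|\le Ct^{-n/p}\eta,\qquad |DE_t|\le Ct^{-1-n/p}\eta .$$
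Given an index $j$, choose $i\ne j$, which is possible since $n\ge2$. Then, with no summation,
$$\partial_j\big(h_t+E_t^{ii}\big)=\partial_j\partial_iV_t^i=\partial_i\partial_jV_t^i=\partial_iE_t^{ij}. \tag{3}$$
Hence $|Dh_t|\le C|DE_t|$, and therefore
$$|D^2V_t|\le Ct^{-1-n/p}\eta\qquad\text{on }\mathbb D_3. \tag{4}$$

Since $\varphi$ is even, Taylor's formula gives $|f_s-f|\le Cs^2\sup_{\mathbb D_3}|D^2f|$ on $\mathbb D_2$, for $f\in C^2(\mathbb D_3)$ and $s\le1$. Convolutions commute, so $(V_t)_{t/2}=(V_{t/2})_t$ on $\mathbb D_2$. Thus (4) yields
$$|V_t-V_{t/2}|\le|V_t-(V_t)_{t/2}|+|(V_{t/2})_t-V_{t/2}|\le Ct^{1-n/p}\eta\qquad\text{on }\mathbb D_2.$$
Sum over $t=1,\frac12,\frac14,\dots$. The series converges because $p>n$, and so $V=V_1+O(\eta)$ on $\mathbb D_2$.

Finally, $D^2V_1=O(\eta)$ and $DV_1(0)=h_1(0)\,\mathrm{Id}+O(\eta)$. Hence $V_1(z)=h_1(0)z+V_1(0)+O(\eta)$ on $\mathbb D_2$. ∎

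**Lemma 2.** *Let $N$ be a Riemannian $n$-manifold, and let $P\colon B(y,\rho)\to N$ be a $C^2$ map with $|dP(v)|\ge\frac12|v|$ for all $v$. Let $f\colon\mathbb D_s\to N$ be smooth and $1$-Lipschitz, with $f(0)=P(y)$ and $2s<\rho$. Then there is a $2$-Lipschitz $C^2$ map $\Phi\colon\mathbb D_s\to B(y,\rho)$ with $\Phi(0)=y$ and $P\circ\Phi=f$.*

*Proof.* The map $P$ is a local diffeomorphism. For $z\in\mathbb D_s$, lift the path $t\mapsto f(tz)$ through $P$, starting at $y$. A partial lift has speed at most $2s$. It therefore converges at the end of its interval to a point within distance $2s<\rho$ of $y$, where $P$ is locally invertible. So the lift exists on all of $[0,1]$, and it is unique. Let $\Phi(z)$ be its endpoint.

This lift is given by finitely many local inverses of $P$, and the same local inverses give the lifts for nearby $z$. Thus $\Phi$ is locally the composition of $f$ with a local inverse of $P$. It is therefore $C^2$, with $|d\Phi(w)|\le2|w|$. ∎

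## 3. Proof of Theorem B

We decrease $\delta_0=\delta_0(n,p)$ finitely many times in the course of the proof. The components of $\nu$ times the area form are the exact forms $\pm\, dX^1\wedge\dots\wedge\widehat{dX^i}\wedge\dots\wedge dX^{n+1}$. So Stokes' theorem gives
$$\int_M\nu=0. \tag{5}$$

### Step 1. Choice of scale

Consider the pairs $(x,y)\in M\times M$ with $|\nu(x)-\nu(y)|\ge\frac12$. They form a compact set that misses the diagonal, and this set is nonempty by (5). Let $(o,o')$ be such a pair at minimal distance.

Theorem B is invariant under scaling, so we may assume $d(o,o')=10$. Then
$$|\nu(o)-\nu(o')|\ge\tfrac12,\qquad\text{and}\qquad|\nu(x)-\nu(y)|<\tfrac12\ \text{ whenever }d(x,y)<10. \tag{6}$$

### Step 2. The local estimate

We claim that for every $y\in M$ there is $\lambda_y\in\mathbb R$ such that
$$\nu(x)-\nu(x')=\lambda_y\big(X(x)-X(x')\big)+O(\delta)\qquad\text{for all }x,x'\in B(y,2). \tag{7}$$
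The claim is invariant under rigid motions, so assume $X(y)=0$ and $\nu(y)=e_{n+1}$. Let $\Pi\colon\mathbb R^{n+1}\to\mathbb R^n$ drop the last coordinate, and put $P=\Pi\circ X$.

*The chart.* For a tangent vector $v$ at a point of $B(y,10)$, (6) gives
$$|\langle dX(v),e_{n+1}\rangle|=|\langle dX(v),e_{n+1}-\nu\rangle|\le\tfrac12|v| .$$
Hence $\frac12|v|\le|dP(v)|\le|v|$. Lemma 2, applied to the inclusion $\mathbb D_4\subset\mathbb R^n$, gives a $2$-Lipschitz map $\Phi\colon\mathbb D_4\to B(y,10)$ with
$$\Phi(0)=y,\qquad X(\Phi(z))=(z,u(z))$$
for some $C^2$ function $u$.

If $\gamma$ is a path from $y$ of length less than $s\le4$, then $P\circ\gamma$ stays in $\mathbb D_s$, and $\gamma=\Phi\circ P\circ\gamma$ by uniqueness of lifts. So
$$B(y,s)\subset\Phi(\mathbb D_s)\qquad(s\le4). \tag{8}$$
The map $\Phi$ is injective, with Jacobian at least $1$. In particular $|M|\ge|\mathbb D_4|$. Since $p>n$, it follows that
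$$\|\mathring A\circ\Phi\|_{L^p(\mathbb D_4)}\le\|\mathring A\|_p=|M|^{\frac1p-\frac1n}\,\delta\le C\delta. \tag{9}$$

*The horizontal part of $\nu$.* Let $V=\Pi\circ\nu\circ\Phi$, so that $|V|\le\frac12$ by (6). From $d\nu=dX\circ A$ and $d\Phi=(dP)^{-1}$ we get
$$DV=dP\,A\,(dP)^{-1}=(H\circ\Phi)\,\mathrm{Id}+E,\qquad E=dP\,\mathring A\,(dP)^{-1}. \tag{10}$$
Here $|E|\le2|\mathring A\circ\Phi|$. By (9) and Lemma 1, there is a map $L(z)=\lambda_yz+b$ with
$$V=L+O(\delta)\qquad\text{on }\mathbb D_2. \tag{11}$$
For small $\delta_0$ this gives $|L|\le\frac34$ on $\mathbb D_2$, and hence $|\lambda_y|\le1$.

*The vertical part of $\nu$.* Let $G(w)=\sqrt{1-|w|^2}$. Both $G$ and $\nabla G$ are Lipschitz on $\mathbb D_{3/4}$. The last component of $\nu\circ\Phi$ is positive by (6), so $\nu\circ\Phi=(V,G(V))$. This vector is normal to the graph of $u$, which means
$$\nabla u=-V/G(V)=(\nabla G)(V).$$
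By (11), on $\mathbb D_2$ we then have
$$\nabla\big(G\circ L-\lambda_yu\big)=\lambda_y\big((\nabla G)(L)-(\nabla G)(V)\big)=O(\delta).$$
Therefore
$$G(V)=G(L)+O(\delta)=\lambda_yu+G(b)+O(\delta).$$
Together with (11), this says that $\nu=\lambda_yX+(b,G(b))+O(\delta)$ on $\Phi(\mathbb D_2)$. Now (7) follows from (8).

### Step 3. The estimate on a large ball

Suppose $d(y,y')<1$. Let $x=\Phi(e_1/2)$, where $\Phi$ is the chart at $y$. Then $d(x,y)\le1$ and $|X(x)-X(y)|\ge\frac12$. Both $x$ and $y$ lie in $B(y,2)\cap B(y',2)$. Applying (7) to this pair in each of the two balls and subtracting, we obtain
$$\lambda_{y'}=\lambda_y+O(\delta).$$

Put $U=B(o,200)$ and $\lambda=\lambda_o$. Any $x\in U$ is the end of a chain $o=y_0,y_1,\dots,y_{200}=x$ with $d(y_k,y_{k+1})<1$. Along the chain, $\lambda_{y_k}=\lambda+O(\delta)$ and $|X(y_{k+1})-X(y_k)|<1$. Summing (7) over consecutive points gives
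$$\nu(x)-\nu(o)=\lambda\big(X(x)-X(o)\big)+O(\delta)\qquad\text{for all }x\in U. \tag{12}$$

Take $x=o'$. By (6), $\frac12\le10|\lambda|+C\delta$, so $|\lambda|\ge\frac1{25}$ for small $\delta_0$. Replacing $\nu$ by $-\nu$ if necessary, we may assume $\lambda>0$. Put $R=1/\lambda\le25$, and translate so that $X(o)=R\nu(o)$. Then (12) becomes
$$X/R=\nu+O(\delta)\qquad\text{on }U. \tag{13}$$

### Step 4. The hypersurface closes up

By (13), $|X|=R(1+O(\delta))$ and $X/|X|=\nu+O(\delta)$ on $U$. Let $S=S_R(0)$, and consider the radial projection
$$F_0=R\,\frac{X}{|X|}\colon U\to S,\qquad |dF_0(v)|^2=\frac{R^2}{|X|^2}\left(|v|^2-\Big\langle dX(v),\frac X{|X|}\Big\rangle^2\right).$$
Since $dX(v)\perp\nu$, we have on $U$
$$|F_0-X|\le C\delta R,\qquad|dF_0(v)|=(1+O(\delta))\,|v|. \tag{14}$$
In particular $|dF_0(v)|\ge\frac12|v|$ for small $\delta_0$.

Let $f\colon\mathbb D_{\pi R}\to S$ be the exponential map of $S$ at $F_0(o)$. It is $1$-Lipschitz, and it identifies $S$ with the quotient of $\mathbb D_{\pi R}$ in which the boundary is collapsed to a point. Since $2\pi R\le50\pi<200$, Lemma 2 gives a continuous map $\Theta\colon\mathbb D_{\pi R}\to U$ with $F_0\circ\Theta=f$.

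The boundary of $\mathbb D_{\pi R}$ is connected because $n\ge2$. The map $\Theta$ sends it into a single fibre of $F_0$, which is discrete, so $\Theta$ is constant on it. Hence $\Theta$ descends to a continuous map
$$\Psi\colon S\to U,\qquad F_0\circ\Psi=\mathrm{id}_S .$$
Locally $\Psi$ is an inverse of the local diffeomorphism $F_0$, so $\Psi(S)$ is open in $M$. It is also compact, and $M$ is connected. Therefore $\Psi(S)=U=M$, and $F_0\colon M\to S$ is a diffeomorphism with inverse $\Psi$.

### Step 5. Conclusion

Now (13) and (14) hold on all of $M$. Averaging (13) and using (5) gives $|x_M|\le C\delta R$. So $F=F_0+x_M$ is a diffeomorphism onto $S_R(x_M)$ that satisfies (1).

Since $F$ is onto, the first estimate in (1) gives the Hausdorff bound in (2). Comparing lengths of curves, the second gives
$$d(x,x')=(1+O(\delta))\,d_S(F(x),F(x')).$$
As $d_S\le\pi R$, the remaining bound in (2) follows. This proves Theorem B, and with it Theorem A. ∎

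## 4. A complement on the radius

This section is not needed for Theorems A and B. Theorem A leaves $R$ unspecified, but the two proofs in [RS1] produce $1/\|H\|_2$ and $1/\|H\|_p$. We check that these radii are admissible here too.

Composing $F$ with a dilation shows that $R$ may be replaced in Theorem B by any number $R(1+O(\delta))$. By (1), the area radius $(|M|/|\mathbb S^n|)^{1/n}$ is one such number.

For radii defined by $H$, we use the standard interior Calderón–Zygmund estimate (see [GM, Chapter 7]). If $w\in C^1(\mathbb D_2)$ solves $\Delta w=\operatorname{div}Q$ in the sense of distributions, then
$$\|\nabla w\|_{L^p(\mathbb D_1)}\le C\big(\|Q\|_{L^p(\mathbb D_2)}+\|w\|_{L^p(\mathbb D_2)}\big). \tag{15}$$

**Proposition C.** *In Theorem B, suppose $|M|=1$. Then $\|A-R^{-1}\mathrm{Id}\|_p\le C\delta$ for one of the two unit normals. Consequently, for small $\delta_0$, we have $\|A\|_p\le C$, and $R$ may be replaced by $1/\|H\|_q$ for any $q\in[1,p]$.*

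*Proof.* Return to the scale of Step 1. In the chart at $y$, put $W=V-L$. Letting $t\to0$ in (3) expresses the distributional derivatives of $h=H\circ\Phi$ through those of $E$. Hence
$$\Delta W^i=\partial_ih+\sum_j\partial_jE^{ij}=\operatorname{div}Q^i\qquad\text{with }|Q^i|\le C|E|.$$
By (9), (11) and (15), $\|DW\|_{L^p(\mathbb D_1)}\le C\delta$. By (8) and (10), it follows that
$$\|A-\lambda_y\mathrm{Id}\|_{L^p(B(y,1))}\le C\delta .$$
Since $U=M$, Step 3 gives $\lambda_y=R^{-1}+O(\delta)$ for every $y$, with the normal chosen there. By (14) and $R\le25$, we have $|M|\le C$, and $M$ is covered by at most $C$ balls of radius $1$. Therefore
$$|M|^{\frac1n-\frac1p}\,\|A-R^{-1}\mathrm{Id}\|_p\le C\delta .$$
This inequality is scale invariant, so it proves the first claim.

When $|M|=1$, (1) gives $C^{-1}\le R\le C$, so $\|A\|_p\le C$. Hölder's inequality gives $\big|\|H\|_q-R^{-1}\big|\le\|H-R^{-1}\|_p\le C\delta$. Thus $1/\|H\|_q=R(1+O(\delta))$. ∎

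In particular, the bound on $\|A\|_p$ assumed in [DG, Theorem 1.3] holds automatically for connected hypersurfaces once $\delta\le\delta_0(n,p)$.

## References

[A] E. Aubry, *Finiteness of $\pi_1$ and geometric inequalities in almost positive Ricci curvature*, Ann. Sci. École Norm. Sup. 40 (2007), 675–695.

[DG] A. De Rosa and S. Gioffrè, *Absence of bubbling phenomena for non convex anisotropic nearly umbilical and quasi Einstein hypersurfaces*, J. Reine Angew. Math. (2021); arXiv:1803.09118.

[DM1] C. De Lellis and S. Müller, *Optimal rigidity estimates for nearly umbilical surfaces*, J. Differential Geom. 69 (2005), 75–110.

[DM2] C. De Lellis and S. Müller, *A $C^0$ estimate for nearly umbilical surfaces*, Calc. Var. Partial Differential Equations 26 (2006), 283–296.

[G] S. Gioffrè, *A $W^{2,p}$-estimate for nearly umbilical hypersurfaces*, arXiv:1612.08570.

[GM] M. Giaquinta and L. Martinazzi, *An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs*, 2nd ed., Edizioni della Normale, Pisa, 2012.

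[GR] J.-F. Grosjean and J. Roth, *Eigenvalue pinching and application to the stability and the almost umbilicity of hypersurfaces*, Math. Z. 271 (2012), 469–488.

[L] J. Langer, *A compactness theorem for surfaces with $L_p$-bounded second fundamental form*, Math. Ann. 270 (1985), 223–234.

[P] D. Perez, *On nearly umbilical hypersurfaces*, Ph.D. thesis, Universität Zürich, 2011.

[R] Yu. G. Reshetnyak, *Estimates for certain differential operators with finite-dimensional kernel*, Siberian Math. J. 11 (1970), 315–326.

[RS1] J. Roth and J. Scheuer, *Explicit rigidity of almost-umbilical hypersurfaces*, arXiv:1504.05749.

[RS2] J. Roth and J. Scheuer, *Pinching of the first eigenvalue for second order operators on hypersurfaces of the Euclidean space*, arXiv:1510.03722.
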